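\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\VC}{\mathrm{VC}}
\newcommand{\STAB}{\mathrm{STAB}}
\newcommand{\QSTAB}{\mathrm{QSTAB}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}

\title{On the number of types in $n$-dependent theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We sharpen the higher-arity Sauer--Shelah lemma of Chernikov, Palac\'in and Takeuchi. For $n\geq 2$ and $d\geq 1$, an $n$-dependent formula of dimension at most $d$ has at most $2^{(1+o(1))m^{n-\eps}}$ types over a box of size $m$, where $\eps=1/(d+1)^{n-1}$, and the error term saves a power of $m$. We also show that this exponent is asymptotically attained if and only if the corresponding Zarankiewicz number is asymptotic to $m^{n-\eps}$. In particular the leading constant $1$ is optimal for $(n,d)=(2,1),(2,2),(3,1)$.
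\end{abstract}

\section{Introduction}

By the Sauer--Shelah lemma, a dependent formula has only polynomially many types over finite sets. Shelah \cite{Sh} defined the wider class of $n$-dependent formulas and asked for the corresponding bound. Chernikov, Palac\'in and Takeuchi \cite{CPT} proved that a formula $\varphi$ of dimension at most $d$ satisfies
\[
\log_2\pi_\varphi(m)\leq n^{n+1-\eps}\,m^{n-\eps}\log_2 m,\qquad \eps=\frac1{(d+1)^{n-1}},
\]
for large $m$, where $\pi_\varphi(m)$ counts $\varphi$-types over boxes of size $m$. They left open whether this is optimal.

The problem amounts to counting hypergraphs that omit a complete partite hypergraph (Lemma \ref{pajor}), and the best available estimates come from that literature. The logarithm can be traded for a constant factor by theorems of Kleitman and Winston \cite{KW} and Balogh and Samotij \cite{BS} when $n=2$, and of Corsten and Tran \cite{CT} and Ferber, McKinley and Samotij \cite{FMS} in general. For graphs, Yang recently obtained the expected constant: there are at most $2^{(1/2+o(1))m^{2-1/t}}$ graphs on $m$ vertices with no $K_{t,t}$ (see \cite{Y1} for $t=2$, which answered a question of Erd\H{o}s, and \cite{Y2} for all complete bipartite graphs). For $n\geq3$ we know of no bound better than $2^{O(m^{n-\eps})}$, with an unspecified constant.

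Here we show that for all $n\geq2$ and $d\geq1$ there are $c,\delta>0$ with
\[
\log_2\pi_\varphi(m)\leq(1-c)\,m^{n-\eps}+c\,z_n(m,d+1)+O(m^{n-\eps-\delta}),
\]
where $z_n(m,d+1)\leq(1+o(1))m^{n-\eps}$ is the Zarankiewicz number. For $n=2$ the resulting constant $1$ is the bipartite counterpart of Yang's theorem. What we add is every arity $n\geq3$ and, in all arities, the power saving and the term $c\,z_n(m,d+1)$, which determines exactly when the bound is attained. Like \cite{Y2}, we use a refinement of the container method. No result of \cite{Y1,Y2} is used below, and we claim no priority for ideas shared with those papers.

Section \ref{sec:types} contains the definitions, the main theorem and the cases in which it is sharp.

In Section \ref{sec:frames} we introduce frames, which are sets whose boxes are controlled by a sparse graph of forbidden pairs, and prove a weighted Zarankiewicz bound for them. In Section \ref{sec:containers} we cover all box-free sets by a negligible number of frames.

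In Section \ref{sec:count} we count the sets that avoid the forbidden pairs, using three coordinate directions at once, and deduce the theorem. The counting is more delicate when only two directions exist, and that case is proved in the Appendix.

\section{Counting $\varphi$-types and box-free sets}\label{sec:types}

We follow the terminology of \cite{CPT}.

\begin{definition}
Let $\calC$ be a class of subsets of a product $X_1\times\dots\times X_n$ of infinite sets.
\begin{enumerate}
\item A \emph{box of size $m$} is a set $A=A_1\times\dots\times A_n$ with all $|A_i|=m$. We write $\pi_{\calC,n}(m)$ for the largest number of traces $C\cap A$, $C\in\calC$, on such a box.
\item A set is \emph{shattered} if all its subsets are traces. The dimension $\VC_n(\calC)$ is the supremum of the sizes of shattered boxes.
\item For a formula $\varphi(x;y_1,\dots,y_n)$, let $\calC_\varphi$ consist of the sets defined in a model by the instances $\varphi(b;y_1,\dots,y_n)$. Then $\pi_\varphi(m)=\pi_{\calC_\varphi,n}(m)$ is the largest number of $\varphi$-types over a box of size $m$. The formula is \emph{$n$-dependent} when $\dim(\varphi)=\VC_n(\calC_\varphi)$ is finite.
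\item $z_n(m,t)$ is the least $z$ such that any $z$ points of $[m]^n$ include a box of size $t$.
\end{enumerate}
\end{definition}

Let $\Pi_{n,d}(m)$ be the maximum of $\pi_{\calC,n}(m)$ over all classes with $\VC_n(\calC)\leq d$.

\begin{lemma}\label{pajor}
$\Pi_{n,d}(m)$ is the number of subsets of $[m]^n$ containing no box of size $d+1$. It is attained for all $m$ by a single formula of dimension $d$. In particular $\log_2\Pi_{n,d}(m)\geq z_n(m,d+1)-1$.
\end{lemma}
\begin{proof}
By Pajor's lemma \cite{Pa}, a family $\mathcal F$ of subsets of a finite set shatters at least $|\mathcal F|$ sets. If $\VC_n(\calC)\leq d$, no shattered set contains a box of size $d+1$, which gives the upper bound. Equality holds for the class of all finite subsets of $\omega^n$ containing no such box, and for the formula expressing membership in a set of this class.
\end{proof}

\begin{theorem}\label{main}
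Let $n\geq2$, $d\geq1$ and $\eps=1/(d+1)^{n-1}$. There are $c,\delta>0$ such that:
\begin{enumerate}
\item $\log_2\Pi_{n,d}(m)\leq(1-c)\,m^{n-\eps}+c\,z_n(m,d+1)+O(m^{n-\eps-\delta})$.
\item Every formula $\varphi(x;y_1,\dots,y_n)$ with $\dim(\varphi)\leq d$ satisfies
\[
\log_2\pi_\varphi(m)\leq\log_2\Pi_{n,d}(m)\leq m^{n-\eps}+O(m^{n-\eps-\delta}).
\]
\end{enumerate}
All constants depend only on $n$ and $d$.
\end{theorem}

\begin{corollary}\label{sharp}
\begin{enumerate}
\item Along any sequence $m\to\infty$, we have $\log_2\Pi_{n,d}(m)\sim m^{n-\eps}$ if and only if $z_n(m,d+1)\sim m^{n-\eps}$.
\item $\log_2\Pi_{2,1}(m)\sim m^{3/2}$ and $\log_2\Pi_{2,2}(m)\sim m^{5/3}$.
\item If $m$ is a power of $16$, then $\log_2\Pi_{3,1}(m)=m^{11/4}+O(m^{11/4-\delta})$.
\end{enumerate}
\end{corollary}
\begin{proof}
Item (1) follows from Theorem \ref{main} and the lower bound in Lemma \ref{pajor}. For the other items use that lower bound with $z_2(m,2)\geq(1-o(1))m^{3/2}$ \cite{KST}, with $z_2(m,3)\geq(1-o(1))m^{5/3}$ \cite{Br}, and with Menezes's theorem that $z_3(q^4,2)>q^{11}$ when $q$ is a power of $2$ \cite[Theorem 1.1]{Me}.
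\end{proof}

\begin{remark}
The assumption $n\geq2$ is needed, since $\log_2\Pi_{1,d}(m)\sim d\log_2m$. For the pairs $(n,d)$ not listed above we do not decide whether the bound is attained. By Corollary \ref{sharp}(1), this is now a question about Zarankiewicz numbers alone.
\end{remark}

From now on
\[
t=d+1,\qquad r=t^n,\qquad M=m^{n-\eps},
\]
and ``box'' means a box of size $t$, so a box has $r$ points. In a graph, $N(e)$ is the set of neighbours of $e$ and $N[e]=N(e)\cup\{e\}$. A matching may be empty.

\section{Frames and a weighted Zarankiewicz bound}\label{sec:frames}

Replace each vertex of a $C_4$-free graph by several copies, and each edge by an arbitrary matching between the copies. This construction, used by Morris and Saxton \cite{MS} for $C_6$, produces many $C_4$-free graphs whose union is far from $C_4$-free. To describe such a family efficiently one has to record forbidden pairs.

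\begin{definition}
Let $\Delta\geq1$. A \emph{$\Delta$-frame} is a triple $(C,\Gamma,\Lambda)$, where $C\subseteq[m]^n$ and $\Gamma\subseteq\Lambda$ are graphs on $C$ of maximum degree at most $\Delta$, such that every box $B\subseteq C$ on which $\Lambda$ induces a matching contains an edge of $\Gamma$.

We write $\Gamma_i$ for the graph on $C$ formed by the edges of $\Gamma$ whose ends differ only in the $i$-th coordinate.
\end{definition}

For a finite graph $F$, let $\STAB(F)$ be the convex hull of the indicator vectors of its independent sets. It is contained in $\QSTAB(F)$, the set of nonnegative vectors with sum at most $1$ on every clique.

\begin{proposition}\label{weighted}
Let $(C,\Gamma,\Lambda)$ be a $\Delta$-frame, $1\leq i\leq n$ and $x\in\STAB(\Gamma_i)$. Then
\[
\sum_{e\in C}x_e^{1/t}\leq\bigl(1+O(\Delta^2m^{-1/(2t^2)})\bigr)M.
\]
If $n=2$, it is enough to assume $x\in\QSTAB(\Gamma_i)$.
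\end{proposition}

Taking $C$ box-free, $\Lambda$ empty and $x=1$ gives the classical estimate (cf.\ \cite{Er,Fu})
\begin{equation}\label{zbound}
z_n(m,t)\leq\bigl(1+O(m^{-1/(2t^2)})\bigr)M.
\end{equation}
Our proof adapts F\"uredi's device of fixing $t-2$ columns \cite{Fu} and Erd\H{o}s's induction on the arity \cite{Er}. We first isolate the convexity step.

\begin{lemma}\label{tuples}
For each $s$ in a finite set $S$, let $V_s$ be a finite set and $f_s:V_s\to[0,1]$. For $v\in V_s$ let $F_s(v)\ni v$ be a set of size at most $K$. Call $(v_1,\dots,v_k)\in V_s^k$ \emph{$s$-good} if $v_j\notin F_s(v_l)$ for all $j\neq l$. If
\[
\sum_{s}\ \sum_{\bar v\ s\text{-good}}\ \prod_jf_s(v_j)\leq Q,
\]
then $\sum_s\sum_vf_s(v)\leq k^2K|S|+|S|^{1-1/k}Q^{1/k}$.
\end{lemma}
\begin{proof}
Put $D_s=\sum_vf_s(v)$. The tuples that are not $s$-good have total weight at most $k^2KD_s^{k-1}$. So the good ones have weight at least $\max(D_s-k^2K,0)^k$. Sum over $s$ and apply H\"older's inequality.
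\end{proof}

\begin{proof}[Proof of Proposition \ref{weighted} for $n=2$]
We say that $(v,w)$ lies in row $v$ and column $w$. By symmetry, assume that the edges of $\Gamma_i$ lie within rows.

A set $T$ of $t-2$ columns \emph{serves} a row $v$ if $\{v\}\times T$ is a $\Lambda$-independent subset of $C$. Put $u=m^{3/(2t)}$. As long as some $T$ serves at least $u$ rows not yet used, collect all these rows into a \emph{block}. If $t=2$, there is a single block containing every row.

If $t\geq3$, apply Lemma \ref{tuples} to the set $S$ of leftover rows, with $k=t-2$, $V_v=\{w:(v,w)\in C\}$ and $f_v=1$. Let $F_v(w)$ consist of $w$ and the columns of the $\Lambda$-neighbours of $(v,w)$. A $v$-good tuple serves $v$, so we may take $Q=um^{t-2}$. Hence the number of points of $C$ in leftover rows is at most
\begin{equation}\label{leftover}
O(\Delta m)+m^{2-\frac1t-\frac1{2t(t-2)}}.
\end{equation}

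Now fix a block $U$, served by $T$. Obtain $C_U$ from $C\cap(U\times[m])$ by removing the points of $U\times T$ and their $\Lambda$-neighbours. This removes $O(\Delta|U|)$ points. For columns $w\neq w'$, let $P(w,w')$ be the set of rows $v$ such that $(v,w)$ and $(v,w')$ belong to $C_U$ and are not adjacent in $\Gamma$. We observe:
\begin{itemize}
\item[$(*)$] Suppose that $v_1,\dots,v_t$ are distinct, that all $(v_j,w),(v_j,w')$ lie in $C_U$, and that no edge of $\Lambda$ joins two different rows of the box $\{v_1,\dots,v_t\}\times(T\cup\{w,w'\})$. Then $(v_j,w)$ and $(v_j,w')$ are $\Gamma$-adjacent for some $j$.
\end{itemize}
Indeed, the only possible edges of $\Lambda$ in this box are the pairs $\{(v_j,w),(v_j,w')\}$, and they form a matching.

Within the columns $T\cup\{w,w'\}$, each row is joined by $\Lambda$ to at most $t\Delta$ other rows. A greedy choice of $v_1,\dots,v_t$ and $(*)$ therefore give $|P(w,w')|<t(t\Delta+1)$.

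For a column $w$, put $V_w=\{v:(v,w)\in C_U\}$ and $f_w(v)=x_{(v,w)}^{1/t}$. Let $F_w(v)$ consist of
\begin{itemize}
\item the row $v$ and the rows of all $\Lambda$-neighbours of points of $\{v\}\times(T\cup\{w\})$;
\item the rows in $P(w,w')$, for each $w'$ such that $(v,w')$ is $\Gamma$-adjacent to $(v,w)$.
\end{itemize}
Then $|F_w(v)|=O(\Delta^2)$.

Suppose that $(v_1,\dots,v_t)$ is both $w$-good and $w'$-good. By $(*)$, the points $(v_j,w)$ and $(v_j,w')$ are $\Gamma$-adjacent for some $j$. Then $P(w,w')\subseteq F_w(v_j)$, so no other $v_l$ lies in $P(w,w')$. Thus the two points are adjacent in every row $v_l$.

Consequently, if $W$ is the set of columns for which a given tuple is good, each $\{v_j\}\times W$ is a clique of $\Gamma_i$, and
\[
\sum_{w\in W}\prod_jx_{(v_j,w)}^{1/t}\leq\frac1t\sum_j\sum_{w\in W}x_{(v_j,w)}\leq1.
\]
Lemma \ref{tuples} with $Q=|U|^t$ gives $\sum_{e\in C_U}x_e^{1/t}\leq|U|m^{1-1/t}+O(\Delta^2m)$. Sum over the at most $m/u$ blocks, and add the removed points and \eqref{leftover}.
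\end{proof}

\begin{proof}[Proof of Proposition \ref{weighted} for $n\geq3$]
We use induction on $n$, and may assume $i\neq n$. For $y\in[m]^{n-1}$ put $V_y=\{v:(y,v)\in C\}$ and $f_y(v)=x_{(y,v)}^{1/t}$. Let $F_y(v)$ consist of $v$ and the last coordinates of the $\Lambda$-neighbours of $(y,v)$.

Fix distinct $v_1,\dots,v_t$, and let $C^*$ be the set of $y$ for which this tuple is $y$-good. Join $y,y'\in C^*$ in $\Lambda^*$ if $(y,v_j)$ and $(y',v_j)$ are $\Lambda$-adjacent for some $j$. Define $\Gamma^*$ from $\Gamma$ in the same way.

No edge of $\Lambda$ joins different layers $C^*\times\{v_j\}$. So if $\Lambda^*$ induces a matching on a box $B^*\subseteq C^*$, then $\Lambda$ induces a matching on $B^*\times\{v_1,\dots,v_t\}$. The latter box contains an edge of $\Gamma$, which projects to an edge of $\Gamma^*$. Hence $(C^*,\Gamma^*,\Lambda^*)$ is a $t\Delta$-frame.

Let $J_1,\dots,J_t$ be independent copies of a random $\Gamma_i$-independent set with marginals $x$. The set $\{y\in C^*:(y,v_j)\in J_j\text{ for all }j\}$ is $\Gamma_i^*$-independent. So the vector $x_y^*=\prod_jx_{(y,v_j)}$ lies in $\STAB(\Gamma_i^*)$. Applying the inductive hypothesis to each tuple, we may take
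\[
Q=m^t\bigl(1+O(\Delta^2m^{-1/(2t^2)})\bigr)m^{n-1-t\eps}
\]
in Lemma \ref{tuples}, with $k=t$ and $K=\Delta+1$. This gives the required bound.
\end{proof}

\section{Covering box-free sets by frames}\label{sec:containers}

We use the following form of the hypergraph container lemma.

\begin{fact}[Campos and Samotij {\cite[Theorem A]{CS}}]\label{CS}
Let $\mathcal H$ be a $k$-uniform hypergraph on a finite set $V$, and let $0<p\leq1/(8k^2)$. There is a family of at most $(|V|+1)^{8k^2p|V|}$ subsets of $V$, called containers, such that:
\begin{enumerate}
\item every set containing no edge of $\mathcal H$ lies in a container;
\item for each container $V'$ there is a family $\calG$ of subsets of $V'$, each of size at least $2$, such that $\sum_{E\in\calG}p^{|E|}\leq p|V|$ and every edge of $\mathcal H$ inside $V'$ contains a member of $\calG$.
\end{enumerate}
\end{fact}

We fix one $\calG$ for each container, and discard those of its members that lie in no edge of $\mathcal H$.

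\begin{proposition}\label{cover}
There is $A=A(n,t)>0$ such that the following holds for every fixed $\delta>0$, all large $m$ and $L=m^\delta$. There is a family of at most $2^{M/L}$ quadruples $(C,\Gamma,\Lambda,R)$, where $(C,\Gamma,\Lambda)$ is an $L^A$-frame and $|R|\leq M/L$, such that for each box-free $G\subseteq[m]^n$ some quadruple has $G\setminus R$ as a $\Gamma$-independent subset of $C$.
\end{proposition}

\begin{proof}
Given $G$, we apply Fact \ref{CS} $O(\log m)$ times. Each time we choose one of $2^{O(ML^{-2}\log m)}$ containers, and everything else is determined by these choices. This yields at most $2^{M/L}$ outcomes. The exponents $a_0,a_1,\dots$ below depend only on $n$ and $t$.

\medskip\noindent\emph{Step 1: a set $C_0\supseteq G$ of size at most $L^{a_0}M$.}
This step is a version of the sampling argument of \cite{FMS}. Let $E$ be a subset of a box with $|E|\geq2$. Let its projections have sizes $s_1\geq\dots\geq s_n$, and put $v(E)=\sum_is_i$. Since $2\leq s_1\leq t$,
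\[
|E|-1\leq\sum_i(s_i-1)s_1\cdots s_{i-1}<t^{n-1}(v(E)-n).
\]
There are finitely many shapes of $E$. So we can fix $\theta>\eta>\eps$ with $v(E)-n\geq\theta(|E|-1)$ for all such $E$. Put $a_0=3/(\theta/\eta-1)$.

Suppose that $G\subseteq C\subseteq[m]^n$ and $|C|=\kappa M$ with $\kappa>L^{a_0}$. Note that $\kappa\leq m^\eps$. Let $q=\kappa^{-1/\eta}$, and apply Fact \ref{CS} to the hypergraph of boxes in $C$ with $p=4q^\theta$. As $p|C|\leq4M/L^3$, the number of containers is as promised. Let $C'\supseteq G$ be a container, with family $\calG$.

Choose a uniformly random box of size $k=\lfloor qm\rfloor$ in $[m]^n$. Here $k\to\infty$, because $\eta>\eps$. It contains a given point with probability $p_0=(k/m)^n$, and a given $E\in\calG$ with probability at most $p_0q^{v(E)-n}\leq p_0(p/4)^{|E|-1}$. So on average it contains at most $p_0|C|/4$ members of $\calG$. Intersect it with $C'$ and delete a point from each such member. The result is box-free, so \eqref{zbound} gives
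\[
|C'|\leq|C|/4+O(k^{n-\eps}/p_0)=|C|/4+O(\kappa^{\eps/\eta}M)\leq|C|/2.
\]
Starting from $[m]^n$, we reach $C_0$ after $O(\log m)$ repetitions.

\medskip\noindent\emph{Step 2: the graphs.}
We construct sets $C_j\supseteq G$ and graphs $\Gamma^j\subseteq\Lambda^j$ on $C_j$, viewed as sets of pairs, such that $G$ is $\Gamma^j$-independent, $|C_j|+|\Lambda^j|\leq L^{a_j}M$, and:
\begin{itemize}
\item[$(P_j)$] every box in $C_j$ on which $\Lambda^j$ induces a matching with fewer than $j$ edges contains an edge of $\Gamma^j$.
\end{itemize}
For $j=0$ take empty graphs. Suppose that stage $j\leq r/2$ is complete. Let $V$ consist of the singletons of $C_j$ and the edges of $\Lambda^j$. For each box $B\subseteq C_j$ on which $\Lambda^j$ induces a matching with exactly $j$ edges, let $\tilde B\subseteq V$ be the partition of $B$ into these $j$ pairs and $r-2j$ singletons. The sets $\tilde B$ form an $(r-j)$-uniform hypergraph on $V$, and none of them lies in $\{X\in V:X\subseteq G\}$.

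Apply Fact \ref{CS} with $p=L^{-a_j-3}$, and let $V'$ be a container for this last set. Its family $\calG$ has at most $p^{1-r}|V|$ members. For each $E\in\calG$, choose two distinct elements of $E$ and a point from each, and call these two points a \emph{new pair}. Put
\[
C_{j+1}=\{e:\{e\}\in V'\},\qquad
\Gamma^{j+1}=\Gamma^j\cup(\Lambda^j\setminus V'),\qquad
\Lambda^{j+1}=\Lambda^j\cup\{\text{new pairs}\},
\]
with both graphs restricted to $C_{j+1}$.

Only $(P_{j+1})$ needs checking. Suppose that $\Lambda^{j+1}$ induces a matching with at most $j$ edges on a box $B\subseteq C_{j+1}$, and that $B$ contains no edge of $\Gamma^{j+1}$. By $(P_j)$, exactly $j$ edges of $\Lambda^j$ lie in $B$. So $\tilde B$ is defined, and $\tilde B\subseteq V'$. Hence $\tilde B$ contains a member of $\calG$, and some new pair joins two different parts of $\tilde B$. This is a $(j+1)$-st edge of $\Lambda^{j+1}$ in $B$, a contradiction.

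\medskip\noindent\emph{Step 3: the degrees.}
Let $j=\lfloor r/2\rfloor+1$, so that $(P_j)$ covers all matchings. Put $A=a_j+2$, and let $R$ be the set of points of degree greater than $L^A$ in $\Lambda^j$. Then $|R|\leq2M/L^2\leq M/L$, and the restriction to $C_j\setminus R$ is an $L^A$-frame.
\end{proof}

\section{Counting independent sets}\label{sec:count}

\subsection{Covers by cubes}

Fix
\[
c=\min\{10^{-6},\,1/(r2^r)\},\qquad\beta=1-c.
\]

\begin{definition}
A \emph{cube} is a family $\{T\cup I:I\subseteq J\}$, where $T$ and $J$ are disjoint sets. Its \emph{cost} is $2^{\beta|J|}$. For a finite graph $\Gamma$, let $Z(\Gamma)$ be the least total cost of a collection of cubes covering all independent sets of $\Gamma$.
\end{definition}

Clearly $Z(\Gamma)$ is at most the number of independent sets, and a single vertex has $Z\leq2^\beta$. Also $Z$ is submultiplicative under disjoint unions, and does not increase when edges are added. Splitting according to whether a vertex $e$ is used gives
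\begin{equation}\label{branch}
Z(\Gamma)\leq Z(\Gamma-e)+Z(\Gamma-N[e]).
\end{equation}

\begin{lemma}\label{cubes}
A graph $\Gamma$ on a subset of $[m]^n$ has at most $2^{cz}Z(\Gamma)$ box-free independent sets, where $z=z_n(m,t)$.
\end{lemma}
\begin{proof}
Given a cube, take a maximal family of disjoint boxes in $J$, say $s$ of them. Then $|J|-rs<z$. So the number of box-free members of the cube is at most
\[
2^{|J|}(1-2^{-r})^s\leq2^{|J|-crs}\leq2^{\beta|J|+cz}.\qedhere
\]
\end{proof}

We analyse \eqref{branch} against a potential, as in the measure-and-conquer method \cite{FGK}. The potentials are
\[
\Psi(F)=\max_{x\in\STAB(F)}\sum_e\sqrt{x_e},\qquad
\Phi(F)=\max_{x\in\QSTAB(F)}\sum_e\sqrt{x_e}.
\]
Both are additive over disjoint unions. The next lemma records what follows when a branching step fails.

\begin{lemma}\label{fail}
If $0<w\leq1$ and $2^{-\beta w}+2^{-\beta D}>1$, then
\[
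D-\frac w2+\log_2(w\ln2)<\frac{4\cdot10^{-6}}w.
\]
\end{lemma}
\begin{proof}
Put $\ell=-\log_2(1-2^{-w})$ and $\kappa=1/\beta-1$. By concavity, $1-2^{-\beta w}\geq\beta(1-2^{-w})$ and $\ell\leq\log_2(2/w)\leq2/w$. Hence
\[
D<(1+\kappa)\bigl(\ell+\log_2(1+\kappa)\bigr)\leq\ell+3.5\kappa/w.
\]
Finally $1-2^{-w}\geq2^{-w/2}w\ln2$, since $\sinh y\geq y$ for $y\geq0$.
\end{proof}

\subsection{Using several directions}

One direction does not suffice: a single edge has three independent sets, while $2^{\Psi}=2^{\sqrt2}<3$. Averaging over directions removes this loss.

\begin{proposition}\label{three}
Let $n\geq3$ and $C\subseteq[m]^n$. For $i=1,2,3$, let $\Gamma_i$ be a graph on $C$ in which adjacent points differ only in the $i$-th coordinate. Then
\[
\log_2Z(\Gamma_1\cup\Gamma_2\cup\Gamma_3)\leq\frac\beta3\sum_{i=1}^3\Psi(\Gamma_i).
\]
\end{proposition}

\begin{lemma}\label{mix}
For a vertex $e$ of a finite graph $F$, put
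\[
\gamma=\Psi(F)-\Psi(F-e),\qquad\nu=\Psi(F-e)-\Psi(F-N[e]).
\]
Then $0<\gamma\leq1$ and $\frac12(1/\gamma-\gamma)\leq\nu\leq|N(e)|$.
\end{lemma}
\begin{proof}
Deleting a vertex lowers $\Psi$ by an amount in $[0,1]$. So $\gamma\leq1$ and $0\leq\nu\leq|N(e)|$.

Let $x'$ and $x''$ be optimal for $F-e$ and $F-N[e]$, extended by zeros, and put $b=\Psi(F-N[e])$. Let $s=\sum_{f\in N(e)}\sqrt{x'_f}$. The sum of $\sqrt{x'_f}$ over $f\notin N[e]$ equals $b+\nu-s$ and is at most $b$, so $s\geq\nu$. For $0\leq\theta\leq1$, the vector $(1-\theta)x'+\theta(x''+1_e)$ lies in $\STAB(F)$. By concavity of the square root,
\[
\Psi(F)\geq\sqrt\theta+s\sqrt{1-\theta}+(1-\theta)(b+\nu-s)+\theta b
\geq b+\sqrt\theta+\nu\sqrt{1-\theta}.
\]
Optimizing $\theta$ gives $\gamma+\nu\geq\sqrt{1+\nu^2}$. Thus $\gamma>0$ and $\gamma^2+2\gamma\nu\geq1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{three}]
Take a counterexample with $|C|$ minimal, and put $\Gamma=\Gamma_1\cup\Gamma_2\cup\Gamma_3$. Then $C\neq\emptyset$. Also $\Gamma$ has no isolated vertex, as such a vertex adds $\beta$ to the right side and at most $\beta$ to the left.

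Write $\gamma_i(e)$, $\nu_i(e)$ and $N_i(e)$ for the data of Lemma \ref{mix} in $\Gamma_i$. Deleting $e$ lowers $\frac13\sum_i\Psi(\Gamma_i)$ by $w=w(e)=\frac13\sum_i\gamma_i(e)$. Deleting $N[e]$ lowers it by
\[
D(e)=\frac13\sum_i\bigl(\gamma_i(e)+\nu_i(e)\bigr)+\frac13\sum_{i\neq j}\ \sum_{f\in N_i(e)}\gamma_j(f).
\]
To see this, note that $\Psi(\Gamma_j)$ is a sum over the lines in direction $j$. The point $e$ and its neighbours in the other two directions have the same $j$-th coordinate, so they lie on distinct such lines.

By minimality and \eqref{branch}, $2^{-\beta w}+2^{-\beta D(e)}>1$. By Lemma \ref{mix} and convexity, the first term of $D(e)$ is at least $w/2+1/(2w)$. Lemma \ref{fail} now gives
\[
g(w(e))+\frac13\sum_{i\neq j}\ \sum_{f\in N_i(e)}\gamma_j(f)<0,
\qquad\text{where }g(w)=\frac{0.499}w+\log_2(w\ln2).
\]
Sum this over $e$. Since $\sum_e\sum_{f\in N_i(e)}\gamma_j(f)=\sum_e|N_i(e)|\gamma_j(e)$, some $e$ satisfies
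\[
g(w)+X<0,\qquad\text{where }X=\frac13\sum_{i\neq j}|N_i(e)|\gamma_j(e).
\]
By Lemma \ref{mix},
\[
X\geq\frac16\sum_{i\neq j}\Bigl(\frac{\gamma_j}{\gamma_i}-\gamma_i\gamma_j\Bigr)\geq1-w^2.
\]
Since some $N_i(e)$ is nonempty, also $X\geq w-1/3$.

The function $g$ has its minimum at $0.499\ln2<0.6$ and increases after that point. Evaluating it there, at $0.6$ and at $0.7$, we obtain
\[
\begin{array}{c|ccc}
 & w\leq0.6 & 0.6\leq w\leq0.7 & w\geq0.7\\ \hline
g(w)\geq & -0.62 & -0.44 & -0.34\\
X\geq & 0.64 & 0.51 & 0.36
\end{array}
\]
In each case $g(w)+X>0$, a contradiction.
\end{proof}

The version for two directions is proved in the Appendix.

\begin{proposition}\label{two}
Let $H$ be a finite simple graph. For each vertex $p$ of $H$, let $F_p$ be a graph whose vertices are the edges of $H$ at $p$. Let $\Gamma=\bigcup_pF_p$, a graph on $E(H)$. Then
\[
\log_2Z(\Gamma)\leq\frac\beta2\sum_p\Phi(F_p).
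\]
\end{proposition}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{cover} with $\delta=1/(2t^2(2A+1))$, and consider one of the quadruples $(C,\Gamma,\Lambda,R)$. We have $\sqrt x\leq x^{1/t}$ on $[0,1]$. So Proposition \ref{weighted} bounds each $\Psi(\Gamma_i)$, and for $n=2$ each $\Phi(\Gamma_i)$, by $M+O(M/L)$.

If $n\geq3$, apply Proposition \ref{three}. If $n=2$, apply Proposition \ref{two} to the bipartite graph with edge set $C$, taking for $F_p$ the restrictions of $\Gamma$ to the rows and columns. In both cases $\log_2Z(\Gamma)\leq\beta M+O(M/L)$.

A box-free set $G$ is determined by the quadruple, by $G\cap R$ and by $G\setminus R$. By Lemmas \ref{pajor} and \ref{cubes},
\[
\log_2\Pi_{n,d}(m)\leq\beta M+c\,z_n(m,t)+O(M/L).
\]
This is (1), and (2) follows from \eqref{zbound}.
\end{proof}

The same argument refines Yang's bound for $K_{t,t}$-free graphs.

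\begin{corollary}
For $t\geq2$ there are $c,\delta>0$ such that the binary logarithm of the number of $K_{t,t}$-free graphs on $[m]$ is at most
\[
(1-c)\tfrac12m^{2-1/t}+c\,\mathrm{ex}(m,K_{t,t})+O(m^{2-1/t-\delta}),
\]
where $\mathrm{ex}(m,K_{t,t})$ is the largest number of edges of such a graph.
\end{corollary}
\begin{proof}
Let the points be the unordered pairs from $[m]$, and let the boxes be the edge sets of copies of $K_{t,t}$. Lemma \ref{cubes} holds with $z=\mathrm{ex}(m,K_{t,t})+1$. Proposition \ref{cover} holds with the same proof, where in Step 1 we sample one $k$-subset of $[m]$ and have $p_0\geq\frac12(k/m)^2$.

Pulling a resulting frame back along $(v,w)\mapsto\{v,w\}$ gives a $2L^A$-frame in $[m]^2$. Its row $p$ carries the restriction $F_p$ of $\Gamma$ to the pairs containing $p$. So $\sum_p\Phi(F_p)\leq M+O(M/L)$ by Proposition \ref{weighted}, and Proposition \ref{two} finishes the proof as before.
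\end{proof}

\appendix
\section{Independent sets in two directions}

We prove Proposition \ref{two}. There is little room in it: if $H=K_{2,2}$ and all $F_p$ are complete, then $\Gamma$ has $7$ independent sets, while $2^{\frac12\sum\Phi(F_p)}=2^{2\sqrt2}\approx7.10$.

Take a counterexample with $|E(H)|$ minimal. Then $\Gamma$ is nonempty and connected. Let $F$ be the disjoint union of the graphs $F_p$. We call its vertices \emph{halves}, so that each edge of $H$ has two \emph{opposite} halves $h$ and $\bar h$. Degrees, neighbours and components of halves refer to $F$.

\subsection{The local inequality}

Let $x\in\QSTAB(F)$ attain $\Phi(F)$. All $x_h$ are positive, since the square root has infinite slope at $0$. Write $a_h=\sqrt{x_h}$ and $x(W)=\sum_{h\in W}x_h$. The Karush--Kuhn--Tucker conditions give weights $\lambda_W\geq0$ on the cliques of $F$ such that
\[
\sum_{W\ni h}\lambda_W=\frac1{a_h},\qquad x(W)=1\ \text{ whenever }\lambda_W>0.
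\]
Thus cliques of positive weight are maximal, and $\Phi(F)=\sum_W\lambda_W$. If $y\in\QSTAB(F)$ vanishes on a set $Y$, then by Cauchy--Schwarz
\[
\sum_h\sqrt{y_h}=\sum_W\lambda_W\sum_{h\in W}\sqrt{x_hy_h}\leq\sum_W\lambda_W\sqrt{1-x(W\cap Y)}.
\]
Therefore
\begin{equation}\label{drop}
\Phi(F)-\Phi(F-Y)\geq\sum_W\lambda_W\,\psi(x(W\cap Y)),\qquad\psi(s)=1-\sqrt{1-s}.
\end{equation}
For a half $h$ and a neighbour $f$ of $h$, put
\[
\gamma_h=\frac{\psi(x_h)}{a_h},\qquad
\rho(f,h)=\frac{x_f}2\sum_{W\ni f,\ W\not\ni h}\lambda_W.
\]
Then $\gamma_h\in(0,1]$ increases with $x_h$, and $2/a_h=\gamma_h+1/\gamma_h$. The function $\psi$ is superadditive and $\psi(s)\geq s/2$. So by \eqref{drop}:
\begin{itemize}
\item deleting any set $Y$ lowers $\Phi$ by at least $\sum_{h\in Y}\gamma_h$;
\item deleting $N[h]$ lowers $\Phi$ by at least $1/a_h+\sum_{f\in N(h)}\rho(f,h)$.
\end{itemize}

Let $e\in E(H)$ have halves $h,\bar h$. Deleting $N[e]$ from $\Gamma$ deletes $N[h]$ and $N[\bar h]$ from $F$, together with the halves $\bar f$ for $f\in N(h)\cup N(\bar h)$. As $H$ is simple, the latter are distinct and do not lie at the ends of $e$. By minimality, \eqref{branch} and Lemma \ref{fail} with $w=(\gamma_h+\gamma_{\bar h})/2$, we obtain
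\begin{equation}\label{local}
\sigma(\gamma_h,\gamma_{\bar h})+\sum_{g\in\{h,\bar h\}}\ \sum_{f\in N(g)}\bigl(\gamma_{\bar f}+\rho(f,g)\bigr)<0,
\end{equation}
where
\[
\sigma(u,v)=\Bigl(\frac12-10^{-5}\Bigr)\Bigl(\frac1u+\frac1v\Bigr)+2\log_2\frac{(u+v)\ln2}2.
\]

We need some lower bounds for $\sigma$. For $u_0,v_0>0$ and $s=u_0+v_0$, concavity of the logarithm and $\ln y\geq1-1/y$ give
\[
\ln\frac{u+v}s\geq\frac{u_0}s\ln\frac u{u_0}+\frac{v_0}s\ln\frac v{v_0}\geq1-\frac{u_0^2}{su}-\frac{v_0^2}{sv}.
\]
Substituting this and rounding the coefficients down, we get for all $u,v>0$:
\[
\begin{array}{c|c|l}
 & (u_0,v_0) & \text{lower bound for }\sigma(u,v)\\ \hline
\text{(a)} & (0.2,\,0.29) & 0.264/u-2.231\\
\text{(b)} & (0.2,\,0.4) & 0.307/u-0.27/v-1.647\\
\text{(c)} & (0.368,\,0.414) & -0.1325/v-0.8817\\
\text{(d)} & (0.32,\,0.41) & 0.095/u-0.165/v-1.081\\
\text{(e)} & (0.28,\,0.28) & 0.096/u+0.096/v-1.846\\
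\text{(f)} & (0.5,\,1) & -1.424/v+0.997
\end{array}
\]

Put $\tau_2=\sqrt2-1=0.41421\ldots$ and $\tau_3=\sqrt3-\sqrt2=0.31783\ldots$ A half $h$ is \emph{simplicial} if $N[h]$ is a clique. In that case $1/a_h=\lambda_{N[h]}\leq1/a_f$ for each neighbour $f$, so $x_h\geq1/|N[h]|$. Hence $\gamma_h=1$ in degree $0$, and $\gamma_h\geq\tau_2$ in degree $1$. In a component $K_2$ or $K_3$ we have $\gamma_h=\tau_2$ or $\gamma_h=\tau_3$ respectively.

If $h$ has degree $2$ and is not simplicial, each of the two edges at $h$ has weight at most $1/\sqrt{1-x_h}$, so $x_h\geq1/5$. Thus $\gamma_h\geq\sqrt5-2>0.2$ for every half of degree at most $2$.

If $\bar h$ has degree $k$, then (a) and (b) give
\begin{equation}\label{bydegree}
\sigma(u,\gamma_{\bar h})\geq
\begin{cases}
0.307/u-1.917 & \text{if }k=0,\\
0.307/u-2.299 & \text{if }k=1,\\
0.264/u-2.231 & \text{if }k\geq2.
\end{cases}
\end{equation}

\begin{claim}\label{small}
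$\gamma_h>0.2$ for every half $h$.
\end{claim}
\begin{proof}
Choose $h$ with $u=\gamma_h$ minimal, and suppose $u\leq0.2$. Then $h$ has degree at least $3$. So \eqref{local} gives $\sigma(u,\gamma_{\bar h})+(3+k)u<0$, where $k$ is the degree of $\bar h$. Add $3u$, $4u$ and $5u$ respectively to the three bounds in \eqref{bydegree}. The resulting functions decrease on $(0,0.2]$ and are positive at $0.2$, a contradiction.
\end{proof}

\subsection{Averaging}

Call an edge of $H$ \emph{exceptional} if one of its halves lies in a component $K_3$ and the other in a component $K_2$. Call an edge, and both of its halves, \emph{active} if it is not exceptional and has a half of degree at least $2$. A component of $F$ is \emph{large} if it is not $K_1$, $K_2$ or $K_3$.

\begin{claim}\label{noactive}
There are no active edges.
\end{claim}
\begin{proof}
Suppose otherwise, and sum \eqref{local} over the active edges. We show that the total is nonnegative.

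For each pair of adjacent active halves $f,g$, exchange the term $\gamma_{\bar f}$ belonging to $g$ with the term $\gamma_{\bar g}$ belonging to $f$. If $g$ is active and its neighbour $f$ is not, then either $\gamma_{\bar f}\geq\tau_2$, or $g$ has degree $1$ and $\gamma_{\bar f}=\tau_3$. So an active half $g$ of degree $k\geq2$ now owns $k$ terms, each at least $\min(\gamma_{\bar g},\tau_2)$. An active half of degree $1$ owns one term, which is at least $\min(\gamma_{\bar g},\tau_3)$.

Put into a \emph{reserve} all the terms $\rho(f,g)$, and $k-2$ of the terms owned by each active half of degree $k\geq3$. Each of the latter exceeds $0.2$ by Claim \ref{small}.

\medskip\noindent\emph{The reserve can pay $1/18$ to each active half in a large component.}
In a large complete component, every active half pays for itself. In a non-complete component, every half of degree at least $2$ is active, and every half is non-simplicial or has a non-simplicial neighbour. So let $f$ be non-simplicial, of degree $k$, with $l$ active neighbours. It suffices to show that
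\[
0.2(k-2)+\sum_{g\in N(f)\text{ active}}\rho(f,g)\geq\frac{l+1}{18}.
\]
\begin{itemize}
\item Suppose $l=k$. Every clique containing $f$ misses a neighbour of $f$, so the sum is at least $a_f/2=1/(\gamma_f+1/\gamma_f)>0.19$. This is enough for all $k\geq2$.
\item If $l<k$ and $k\geq3$, use $0.2(k-2)\geq k/18$.
\item Suppose $k=2$ and $l=1$. The inactive neighbour $g'$ has degree $1$, so $\lambda_{\{f,g'\}}=1/\sqrt{1-x_f}$. The sum equals $x_f/(2\sqrt{1-x_f})\geq\sqrt5/20>2/18$.
\item The case $k=2$, $l=0$ does not occur. Both neighbours would have degree $1$, so $x_f=1/5$ and $\gamma_f=\sqrt5-2$. Their opposite halves would have degree at most $1$. Then \eqref{local} would give $\sigma(\sqrt5-2,\gamma_{\bar f})+2\tau_2+0.2\deg\bar f<0$, contrary to \eqref{bydegree}.
\end{itemize}

\noindent\emph{After these payments every active edge has a nonnegative balance.}
If $v\geq\tau_2$, then
\begin{equation}\label{deficit}
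\sigma(u,v)+2\tau_2+\min(u,\tau_3)>-1/18.
\end{equation}
Indeed, for $u\geq\tau_3$ the left side exceeds $-0.0554$ by (c). For $u<\tau_3$ it is at least $2\sqrt{0.095}-1.48+2\tau_2>-0.04$ by (d).

Let an active edge have halves $h,\bar h$ with $\deg h\geq2$, and put $u=\gamma_h$, $v=\gamma_{\bar h}$.
\begin{itemize}
\item If $\deg\bar h=0$, the balance is at least $\sigma(u,1)+2\tau_2$, which is positive by (f).
\item If $\deg\bar h=1$, one of the halves lies in a large component, since the edge is not exceptional. So \eqref{deficit} suffices.
\item Suppose $\deg\bar h\geq2$ and $\max(u,v)\geq\tau_2$, say $v\geq\tau_2$. Then $\bar h$ lies in a large component, and \eqref{deficit} again suffices.
\item Otherwise, by (e), the balance before payment is at least $\chi(u)+\chi(v)$, where $\chi(u)=0.096/u+2u-0.923$. We have $\chi\geq2\sqrt{0.192}-0.923>-1/18$ and $\chi(\tau_3)>0$. Each half lies in a large component or in a component $K_3$, so this suffices.\qedhere
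\end{itemize}
\end{proof}

\begin{proof}[Proof of Proposition \ref{two}]
By Claim \ref{noactive}, every component of $F$ is $K_1$, $K_2$ or $K_3$, and every half in a $K_3$ is opposite to a half in a $K_2$.

Suppose that an edge $e$ has a half $h$ in a $K_3$. Let $f$ be the neighbour of $\bar h$, and let $e'$ be the edge of $H$ containing $f$. If $\deg\bar f\leq1$, then \eqref{local} gives $\sigma(\tau_3,\tau_2)+3\tau_2<0$, contrary to (d). So $\bar f$ lies in a $K_3$. By \eqref{branch},
\[
Z(\Gamma)\leq Z(\Gamma-e-e')+Z(\Gamma-N[e])+Z(\Gamma-N[e']).
\]
The first deletion lowers $\Phi(F)$ by at least $\sqrt2+2\tau_3>2.04$. Each of the other two lowers it by at least $\sqrt2+\sqrt3+2\tau_2+\tau_3>4.2$. By minimality, $Z(\Gamma)\leq(\frac12+\frac14+\frac14)2^{\beta\Phi(F)/2}$, a contradiction.

Thus all components of $F$ are $K_1$ or $K_2$, and $\Gamma$ is a path or a cycle on $k$ vertices. The case $k=1$ is immediate. Otherwise $\Phi(F)$ is $2+(k-1)\sqrt2$ for the path and $k\sqrt2$ for the cycle. So $2^{\beta\Phi(F)/2}$ is at least $1.99\cdot1.63^{k-1}$ or $1.63^k$ respectively.

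The numbers of independent sets satisfy the Fibonacci recurrence. They start with $3,5$ for paths ($k=2,3$) and with $4,7$ for cycles ($k=3,4$). These values obey the bounds just stated, and $1.63^2>1.63+1$, so all later values do too. Hence $\Gamma$ is not a counterexample.
\end{proof}

\end{document}
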